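\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cocf}{\ensuremath{co\mathcal{CF}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\quatT}{\mathrm{QAut}(\mathcal{T}_{2,c})}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\nA}{\mathsf{A}}
\newcommand{\nB}{\mathsf{B}}
\newcommand{\nC}{\mathsf{C}}
\newcommand{\nS}{\mathsf{S}}
\newcommand{\der}{\Rightarrow^{*}}

\begin{document}

\title{Embeddings of Thompson-like \cocf\ groups into Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}
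\subjclass[2020]{Primary 20F10; Secondary 20F65, 20E32, 68Q45}

\begin{abstract}
Bleak, Matucci and Neunh\"offer embed the co-context-free (\cocf) group $\quatT$ into Thompson's group $V$, which turns Lehnert's conjecture into the statement that every \cocf\ group embeds into $V$. We prove this statement for a class of groups which contains all finitely generated simple vigorous groups and all finitely generated topological full groups of minimal purely infinite Cantor groupoids. The embedding is extracted from an arbitrary grammar for the co-word problem. We also find the exact range of the construction of Bleak, Matucci and Neunh\"offer. Attaching a Cantor set to each point of a transitive permutation action produces an overgroup which embeds into $V$ if and only if it is \cocf, and this happens precisely when the Schreier graph of the action is context-free.
\end{abstract}

\maketitle

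\section{Introduction}

\subsection{History and context}

A finitely generated group is \emph{co-context-free}, or \cocf, if the words in its generators which represent non-trivial elements form a context-free language. The class was introduced by Holt, Rees, R\"over and Thomas \cite{HRRT}, who showed that it does not depend on the generating set and is closed under passing to finitely generated subgroups. Lehnert and Schweitzer \cite{LS} proved that Thompson's group $V$ is \cocf.

Let $\quatT$ be the group of permutations of the vertices of the $2$-edge-coloured rooted binary tree which preserve all but finitely many coloured edges. Lehnert \cite{Lehnert} showed that this group is \cocf\ and conjectured that it contains every \cocf\ group. The following theorem brought his conjecture to its present form.

\begin{theorem}[Bleak, Matucci, Neunh\"offer \cite{BMN}]\label{thm:BMN}
The group $\quatT$ embeds into $V$.
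\end{theorem}

\begin{conjecture}[Lehnert]\label{conj}
Every \cocf\ group embeds into $V$.
\end{conjecture}

Further \cocf\ relatives of $V$ were found by Farley \cite{Farley} and by Berns-Zieve, Fry, Gillings, Hoganson and Mathews \cite{BFGHM}. These were recently shown in \cite{BDPR} to embed into $V$, by means of the criterion below. A connected Schreier graph is \emph{context-free} if the words labelling closed paths at some vertex form a context-free language.

\begin{theorem}[Bodart, D'Angeli, Perego, Rodaro \cite{BDPR}; Jaspars \cite{Jaspars}]\label{thm:CFTR}
A finitely generated group embeds into $V$ if and only if it has a faithful action with finitely many orbits, each of which has a context-free Schreier graph.
\end{theorem}

In these embedding results the starting point is an explicit action. Conjecture \ref{conj} asks for more, since a grammar for the co-word problem does not come with any action of the group.

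\subsection{Our results, and some further questions}

We recover an action from the grammar for the following class of groups. Let $X$ be a non-empty, locally compact, totally disconnected Hausdorff space without isolated points, and let $G$ be a group of homeomorphisms of $X$, acting on the right. A \emph{block} is a non-empty compact open subset of $X$. Suppose that $A$ is a block and that $A$, $Ag$, $Ah$ are pairwise disjoint, where $g,h\in G$. The homeomorphism which agrees with $g$ on $A$, with $g^{-1}h$ on $Ag$, with $h^{-1}$ on $Ah$, and with the identity elsewhere is called a \emph{$3$-cycle}.

\begin{definition}
The group $G$ is \emph{Thompson-like} if
\begin{enumerate}
\item[(T1)] every block other than $X$ can be mapped into any non-empty open set by an element of $G$, and
\item[(T2)] $G$ contains all of its $3$-cycles.
\end{enumerate}
\end{definition}

The topological full group of a minimal purely infinite groupoid of germs on the Cantor set is Thompson-like, as is every subgroup containing its commutator subgroup (see \cite{Matui,GT}). This covers the Higman--Thompson, Brin--Thompson and R\"over--Nekrashevych groups. Our main result is the following.

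\begin{theorem}\label{thm:main}
A finitely generated Thompson-like group is \cocf\ if and only if it embeds into $V$.
\end{theorem}

A group of homeomorphisms of the Cantor set $\CS=\{0,1\}^{\omega}$ is \emph{vigorous} if, whenever $B$ and $B'$ are non-empty proper clopen subsets of a clopen set $A$, some element supported in $A$ maps $B$ into $B'$. Bleak, Elliott and Hyde \cite{BEH} prove that a simple vigorous group is the commutator subgroup of its own full group. Such a group is therefore Thompson-like.

\begin{corollary}
A finitely generated simple vigorous group is \cocf\ if and only if it embeds into $V$.
\end{corollary}

Obstructions to embedding into $V$ now become obstructions to being \cocf. For instance, the Basilica and Hanoi Towers groups do not embed into $V$ \cite{BDPR}, so their R\"over--Nekrashevych groups are not \cocf.

We allow $X$ to be non-compact in order to return to Theorem \ref{thm:BMN}. Its proof attaches a copy of $\CS$ to each vertex of the tree, and one can do the same for any group $G$ of permutations of a set $\Omega$. Let $V(\Omega)$ be the group of compactly supported homeomorphisms of $\Omega\times\CS$ which are locally of the form $(\omega,uz)\mapsto(\omega',u'z)$, for finite binary words $u$ and $u'$. Let $G$ act on the first coordinate, and put
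\[
\widehat G=\langle G,V(\Omega)\rangle\le \mathrm{Homeo}(\Omega\times\CS).
\]

\begin{theorem}\label{thm:perm}
Let $G$ be a finitely generated transitive group of permutations of an infinite set $\Omega$. Then $\widehat G$ is finitely generated, and the following are equivalent.
\begin{enumerate}
\item The Schreier graph of $G$ on $\Omega$ is context-free.
\item The group $\widehat G$ embeds into $V$.
\item The group $\widehat G$ is \cocf.
\end{enumerate}
\end{theorem}

Each generator of $\quatT$ changes a vertex, seen as a binary word, by inspecting and replacing a prefix of bounded length. So (1) holds for this action, and Theorem \ref{thm:BMN} is a special case of Theorem \ref{thm:perm}. Our proof that (1) implies (2) follows the ideas of \cite{BMN} and \cite{Jaspars}. The new part is that (3) implies (1).

We do not decide Conjecture \ref{conj} for arbitrary groups. Our method needs an element of infinite order with a very large centraliser, and it leaves the following cases untreated.

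\begin{question}
Does every simple \cocf\ group embed into $V$? Does every \cocf\ permutation group which contains the finitary alternating group embed into $V$?
\end{question}

The proof of Theorem \ref{thm:main} has three steps. In Section \ref{sec:derivations} we extract a monoid from the grammar, and in Section \ref{sec:point} we show that this monoid fixes a point of $X$. In Section \ref{sec:embedding} we find context-free pieces in the resulting Schreier graph. Section \ref{sec:perm} contains the proof of Theorem \ref{thm:perm}.

Several ingredients are adapted from earlier work. Lemma \ref{lem:pumps} follows the usual proof of Parikh's theorem, a theorem which was applied to \cocf\ groups in \cite{HRRT}. Lemma \ref{lem:alt} collects standard facts about full groups \cite{Matui,Nekrashevych,BEH}. Triangulating closed paths and studying cones are ideas of Muller and Schupp \cite{MS83,MS85}, and Lemma \ref{lem:types} is an analogue of a theorem of Gray, Silva and Szak\'acs on tree-like Sch\"utzenberger graphs \cite{GSS}.

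\section{Decomposition of derivations in a \cocf\ group}\label{sec:derivations}

We write $\Sigma$ for a finite generating alphabet of $G$, closed under formal inverses, and $\ov w$ for the element represented by a word $w$. Grammars are in Chomsky normal form and have no useless nonterminals; we disregard the empty word when choosing them. The \emph{yield} of a node in a derivation tree is the subword below it. See \cite{HU} for Ogden's lemma and the closure properties of context-free languages.

In this section $G$ is any \cocf\ group, $a\in G$ has infinite order, and $C$ is a subgroup which commutes with $a$. Add new letters $\alpha^{\pm1}$ representing $a^{\pm1}$, and fix a grammar for the co-word problem over the enlarged alphabet. If it has $\nu$ nonterminals, put $d=\nu2^{\nu}$ and $K=d!$.

\subsection{Cutting pumps}

Consider a word $w$ given as a concatenation of \emph{runs}, which are non-empty powers of $\alpha$ or of $\alpha^{-1}$, and \emph{insets}, which are words over $\Sigma$ representing elements of $C$. Assume that the insets have product $1$ and that the exponent sum of $\alpha$ is $K$. Then $\ov w=a^K\ne1$, and we fix a derivation tree for $w$. A letter is \emph{marked} if it lies in an inset or is the first or last letter of a run.

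If a node $\mu'$ lies strictly below a node $\mu$ with the same label $\nA$, the part of the tree between them is a derivation $\nA\der v\nA v'$. We call it a \emph{pump} with \emph{top} $\mu$, and we \emph{cut} it by replacing the subtree at $\mu$ with the subtree at $\mu'$. The pump is \emph{small} if $|vv'|\le d$ and $vv'$ contains no marked letter, so that each of $v$, $v'$ lies within one run. Its \emph{weight} is then the exponent sum of $vv'$.

A small pump of weight zero is \emph{neutral}. In that case $\{v,v'\}=\{\alpha^e,\alpha^{-e}\}$ with $1\le e\le d$, and we say that the pump \emph{links} the runs containing $v$ and $v'$. Cutting small pumps never deletes a marked letter. So even if a neutral pump appears only after other cuts, the yield of its top in the original tree begins and ends in the interiors of the two linked runs.

\begin{lemma}\label{lem:pumps}
There is a constant $c$, depending only on the grammar, with the following property. From the subtree at any node whose yield has $b$ marked letters, one can successively cut small pumps so that the neutral ones account for all but at most $c(b+1)$ letters of that yield.
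\end{lemma}

\begin{proof}
Call an end of a yield \emph{free} if it is not strictly inside an inset. The \emph{kind} of a node records its label and which ends of its yield are free. There are at most $4\nu$ kinds, and cutting a small pump does not change the kind of a surviving node. Protect one node of each kind occurring in the subtree. Now cut small pumps from the subtree, without deleting protected nodes, for as long as possible.

In what remains, the paths from the root of the subtree to the marked letters and the protected nodes form a skeleton. It consists of $O(b+\nu)$ stretches without branching or protected nodes. A tree hanging off the skeleton has at most $2^{\nu-1}$ leaves, since otherwise it contains a pump with at most $2^\nu$ letters. A stretch has at most $\nu$ nodes, since otherwise it contains a pump with at most $\nu2^{\nu-1}$ letters. So $O(b+1)$ letters remain, with a constant depending only on $\nu$.

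Each pump we have cut can be inserted, any number of times, at the protected node of the same kind as its top. This puts powers of $\alpha$ only at free ends, so the resulting word represents $a^e$, where $e$ is its exponent sum. The word is derived by the grammar, and hence $e\neq0$.

Every non-zero weight divides $K$. If a pump had weight $\delta<0$, we could reinsert all the pumps and then $K/|\delta|$ further copies of this one, obtaining $e=0$. If $K$ pumps had the same weight $\delta>0$, we could reinsert all the pumps except $K/\delta$ of these, again obtaining $e=0$. Thus the pumps which are not neutral contain at most $d^2K$ letters.
\end{proof}

\subsection{Building a monoid from the grammar}

\begin{proposition}\label{prop:monoid}
There exist a power $t$ of $a$, a submonoid $M\subseteq G$, and finitely many context-free languages $L_i\subseteq\tau^*\Sigma^*(\tau^{-1})^*$, where $\tau$ is a new letter representing $t$, such that:
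\begin{enumerate}
\item $t$ normalises $M$, but is not a unit of $M$;
\item for every $x\in\Sigma^*$ with $\ov x\in C$ there are an index $i(x)$ and a word $u_x=\tau^px\tau^{-q}\in L_{i(x)}$ such that $\ov u\,\ov{u_x}^{\,-1}\in M$ for all $u\in L_{i(x)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: forcing nodes.} Let $x_j,y_j\in\Sigma^*$ represent elements of $C$, for $1\le j\le m$. Put $z_j=(x_jy_j)^{-1}$ and
\[
w=\Big(\prod_{j=1}^m\alpha^{N}x_j\,\alpha^{-n}\,y_j\,\alpha^{N}z_j\Big)\,\alpha^{K-m(2N-n)}.
\]
We regard the displayed powers of $\alpha$ as the runs, and call the $m$ factors \emph{notches}. The number $b$ of marked letters does not depend on $n$ and $N$ once these are large. Put $b'=c(b+1)$, and choose multiples $n,N$ of $K$ with $n>b'$ and $N>mn+b'$. Apply Lemma \ref{lem:pumps} to a whole derivation tree of $w$.

Since $n>b'$, the run $\alpha^{-n}$ of the $j$th notch is linked to some run $\alpha^N$. We claim that this is one of its two neighbours. Otherwise one of the neighbours lies strictly between the two linked runs. Yields of nodes are nested or disjoint, so this neighbour is not linked to the last run of $w$. It can therefore be linked only to runs $\alpha^{-n}$, which gives $N\le mn+b'$, a contradiction.

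Since each $e\le d$ divides $K$, every notch thus contains at least one of the following:
\begin{itemize}
\item a \emph{peak node}, with yield $\alpha^px_j\alpha^{-q}$ and a label $\nA$ such that $\nA\der\alpha^K\nA\alpha^{-K}$;
\item a \emph{valley node}, with yield $\alpha^{-p}y_j\alpha^{q}$ and a label $\nA$ such that $\nA\der\alpha^{-K}\nA\alpha^{K}$.
\end{itemize}
The \emph{datum} of such a node is $(\nA,r,s,p-q)$, where $r,s\in\{0,\dots,K-1\}$ are the residues of $p,q$ modulo $K$. If the node encloses the inset $x$, then Lemma \ref{lem:pumps} applied at this node gives $|p-q|\le c(|x|+3)$. So the datum lies in a finite set depending only on $x$.

\emph{Step 2: changing a node.} For a peak node put $t=a^K$ and
\[
L_{\nA,r,s}=\{\tau^{p'}x'\tau^{-q'}\mid x'\in\Sigma^*,\ p',q'\ge0,\ \nA\der\alpha^{Kp'+r}x'\alpha^{-Kq'-s}\}.
\]
This language is context-free. The yield of the node corresponds to a word $u_0$ in it. The element $\ov{u_0}$ commutes with $a$, and is determined by the datum and the enclosed inset.

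We may replace the yield by the word corresponding to any $u\in L_{\nA,r,s}$, surrounded by any number of copies of the pump $\nA\der\alpha^K\nA\alpha^{-K}$. The prefix of $w$ before $x_j$ represents a power of $t$. Hence the replacement multiplies $\ov w$ on the left by
\begin{equation}\label{eq:mult}
t^{l}\,\ov u\,\ov{u_0}^{\,-1}\,t^{-l},
\end{equation}
where $l$ can be any sufficiently large integer. If we change nodes in several notches, the corresponding factors are multiplied in order.

For a valley node the same holds with $\alpha$ and $\alpha^{-1}$ interchanged and $t=a^{-K}$, except that the factor \eqref{eq:mult} is conjugated by $\ov{x_j}$.

\emph{Step 3: repeating data.} Enumerate the words over $\Sigma$ which represent elements of $C$ as $v_1,v_2,\dots$, and fix $k$. Let $w$ consist of many \emph{rounds}, each made of $k^2$ notches, one for each choice $(x,y)=(v_i,v_j)$ with $i,j\le k$. In each round, one of two cases occurs:
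\begin{itemize}
\item each of $v_1,\dots,v_k$ is enclosed by some peak node;
\item for some $i$, the notches with $x=v_i$ contain valley nodes enclosing each of $v_1,\dots,v_k$.
\end{itemize}
Choose $k$ such nodes in each round. Record the case, the value of $i$ in the second case, and the $k$ data. The number of possible records is bounded in terms of $k$, so with enough rounds, $k$ of them have the same record.

For this record, no product of at most $k$ elements of the form \eqref{eq:mult}, with arbitrary $l\in\Z$, equals $a^{-K}$. Indeed, after conjugating such an equality by a power of $t$, we could assume that all the exponents $l$ are large. We could then realise the factors in successive rounds having this record. In the second case they are all conjugated by the same element $\ov{v_i}$, which commutes with $a$. The grammar would thus derive a word representing $a^{-K}a^K=1$, which is impossible.

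\emph{Step 4: passing to the limit.} By a diagonal argument there is a sequence of values of $k$ along which the case is constant and, for each $j$, the datum of $v_j$ is eventually constant. The case determines $t$. The limiting datum of a word $x$ determines one of the finitely many languages $L_{\nA,r,s}$, which we call $L_{i(x)}$. Let $u_x$ be the word $u_0$ of a node enclosing $x$ with this datum.

Let $M$ be the monoid generated by all the elements $t^l\ov u\,\ov{u_x}^{\,-1}t^{-l}$ with $u\in L_{i(x)}$ and $l\in\Z$. Any product of these is covered by Step 3 for some large $k$. So $a^{-K}\notin M$, and both assertions follow.
\end{proof}

We discard any $L_i$ whose index is not of the form $i(x)$. Let $H=M\cap M^{-1}$ be the group of units of $M$. It is normalised by $t$, so $\widetilde H=H\langle t\rangle$ is a group and $\widetilde H/H$ is cyclic.

\begin{lemma}\label{lem:units}
\leavevmode
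\begin{enumerate}
\item The subgroup $\widetilde H\cap C$ has finite index in $C$.
\item If $b_1,b_2\in G$ commute, then $b_1^ib_2^j\in\widetilde H$ for some $(i,j)\ne(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i(x)=i(x')$, then both $\ov{u_{x'}}\,\ov{u_x}^{\,-1}$ and its inverse lie in $M$. Hence $\ov{x'}\,\ov x^{\,-1}\in\widetilde H$, which proves (1).

For (2), choose words $\beta_1,\beta_2$ for $b_1,b_2$. Take $x=\beta_1^N\beta_2^N\beta_1^{-N}\beta_2^{-N}$, which represents $1$, and write $u_x=\tau^px\tau^{-q}$. Treat the $\beta_j^{\pm1}$ as letters, by taking an inverse homomorphic image of each $L_i$, and intersect with
\[
\tau^*\beta_1^*\beta_2^*(\beta_1^{-1})^*(\beta_2^{-1})^*(\tau^{-1})^*.
\]
Choose $N$ larger than the Ogden constants of these finitely many languages, and apply Ogden's lemma to $u_x$ with the letters of $x$ distinguished.

Each of the two pumped subwords is a power of one letter. Together they contain a letter of $x$, and they are too close to contain both $\beta_j$ and $\beta_j^{-1}$. Pumping once up or once down therefore gives words of $L_{i(x)}$ representing
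\[
t^{p+\varepsilon\delta}\,g^{\varepsilon}\,t^{-q-\varepsilon\delta'}\qquad(\varepsilon=\pm1),
\]
where $\delta,\delta'\in\Z$ and $g=b_1^ib_2^j$ with $(i,j)\neq(0,0)$. Multiplying by $\ov{u_x}^{\,-1}=t^{q-p}$ and conjugating by powers of $t$, we find that $gt^{\delta-\delta'}$ and $t^{\delta'-\delta}g^{-1}$ lie in $M$. Thus $g\in\widetilde H$.
\end{proof}

\section{A fixed point for Thompson-like \cocf\ groups}\label{sec:point}

Now let $G\le\mathrm{Homeo}(X)$ be Thompson-like. For an open set $W$, let $\Alt(W)$ be the subgroup generated by the $3$-cycles supported in $W$. Note that $\Alt(X)$ is normal in $G$.

\begin{lemma}\label{lem:alt}
Let $W$ and $W'$ be non-empty open sets and let $A$ be a block.
\begin{enumerate}
\item If $g\in G$ and both $A$ and $Ag$ are proper subsets of $W$, then some element of $\Alt(W)$ agrees with $g$ on $A$.
\item The group $\Alt(W)$ is perfect and has no proper subgroup of finite index.
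\item If $W$ meets $W'$, then $\Alt(W\cup W')=\langle\Alt(W),\Alt(W')\rangle$.
\item If $A\subsetneq W$ and $s\in\Alt(X)$ is supported in $A$, then $s\in\Alt(W)$.
\item If $W'\subseteq W$ and $z\in W$, then some $b\in\Alt(W)$ of infinite order satisfies $zb^n\in W'$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A$ and $Ag$ are disjoint and do not cover $W$, then (T1) provides a third translate of $A$ in $W$, and a $3$-cycle will do. In general, apply this case to $A\to Ah\to Ah'\to Ag$, where $Ah\subseteq W\setminus A$ and $Ah'\subseteq W\setminus Ag$ are small disjoint translates.

(2) By subdividing, we see that $\Alt(W)$ is generated by $3$-cycles whose supports are proper subsets of $W$. By (T1), each of these lies in arbitrarily large finite alternating subgroups of $\Alt(W)$. Both claims follow.

(3) By subdividing, it suffices to treat a $3$-cycle whose three blocks do not cover $W\cap W'$, each of them lying in $W$ or in $W'$. Using (T1) and (1), we can move a block lying in $W'$ into a small part of $W\cap W'$ by an element of $\Alt(W')$ fixing the other two blocks. Repeating this, we conjugate the $3$-cycle into $\Alt(W)$.

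(4) Write $s$ as a product of $3$-cycles, all supported in a block $E\supseteq A$. By (T1) there is an injection $E\to W$ which is the identity on $A$ and agrees with an element of $G$ on $E\setminus A$. Transport along this injection leaves $s$ unchanged. It takes each of the $3$-cycles, after subdivision, to a product of $3$-cycles supported in $W$.

(5) Choose blocks $P\subsetneq P'\subsetneq W$ with $P\subseteq W'$ and $z\in P'$. By (T1) and (1), some $b\in\Alt(W)$ maps $P'$ into $P$, and this $b$ is as required.
\end{proof}

\begin{proposition}\label{prop:point}
Let $G$ be a Thompson-like \cocf\ group and let $U\ne X$ be a block. There are a point $\xi\in U$ and a context-free language $L\subseteq\Sigma^*$ such that
\[
\{x\mid \ov x\text{ fixes $U$ pointwise}\}\ \subseteq\ L\ \subseteq\ \{x\mid \xi\ov x=\xi\}.
\]
\end{proposition}

\begin{proof}
Choose $a\in\Alt(U)$ of infinite order, let $C$ be the pointwise stabiliser of $U$, and use the notation of Section \ref{sec:derivations}.

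\emph{The group $\widetilde H$ fixes a point.} Call an open set $W$ \emph{good} if $\Alt(W)\le\widetilde H$. As $\Alt(W)$ is perfect, this is equivalent to $\Alt(W)\le H$. By Lemmas \ref{lem:units}(1) and \ref{lem:alt}(2), the set $X\setminus U$ is good. Let $O$ be the union of all good sets containing $X\setminus U$. By Lemma \ref{lem:alt}(3), and since $3$-cycles have compact support, $O$ is good and contains every good set which meets it. Elements of $\widetilde H$ permute the good sets. Consequently, if $h\in\widetilde H$ and $Oh$ meets $O$, then $Oh=O$.

We have $O\ne X$, because $t\in\Alt(X)\setminus H$. Suppose that $z_1\neq z_2$ lie outside $O$. Choose disjoint open sets $W_1\ni z_1$ and $W_2\ni z_2$ which both meet $O$ but together do not cover it. Lemma \ref{lem:alt}(5) gives $b_j\in\Alt(W_j)$ with $z_jb_j^n\in O$ for all $n\ge1$. By Lemma \ref{lem:units}(2), some $h=b_1^ib_2^j$ with $(i,j)\neq(0,0)$ lies in $\widetilde H$. It fixes a point of $O$, so $Oh=O$. However, $h$ or $h^{-1}$ moves $z_1$ or $z_2$ into $O$, a contradiction. Thus $X\setminus O$ is a single point $\xi\in U$, and $\widetilde H$ fixes $\xi$.

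\emph{The monoid $M$ fixes $\xi$.} Lemma \ref{lem:alt}(1) shows that $G=C\,\Alt(X)$. Since $t\in\Alt(X)$, Lemma \ref{lem:units}(1) implies that $H\Alt(X)$ has finite index in $G$.

Suppose that $m\in M$ moves $\xi$, and choose $j\ge1$ with $m^j\in H\Alt(X)$. The group $\Alt(O)$ fixes no point of $O$. So we can successively choose $s_1,\dots,s_{j-1}\in\Alt(O)$ such that $ms_1m\cdots s_{j-1}m$ still moves $\xi$. Multiplying this element by a suitable element of $H$, we obtain $g\in M\cap\Alt(X)$ which moves $\xi$.

Choose a block $A\ni\xi$ such that $Ag$ and $Ag^{-1}$ lie in $O$. They are proper subsets of $O$, as $O$ is not compact. By Lemma \ref{lem:alt}(1), some $s\in\Alt(O)$ agrees with $g^{-2}$ on $Ag$. Then $gsg\in\Alt(X)$ fixes $A$ pointwise, so $gsg\in\Alt(O)\le H$ by Lemma \ref{lem:alt}(4). Hence $g$ is a unit of $M$, and so it fixes $\xi$, a contradiction.

Finally, let $L$ be obtained from $\bigcup L_i$ by erasing $\tau^{\pm1}$. By Proposition \ref{prop:monoid}, it contains every word representing an element of $C$. Its words represent elements of $\langle t\rangle MC\langle t\rangle$, and these all fix $\xi$.
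\end{proof}

\section{An embedding $G\hookrightarrow V$}\label{sec:embedding}

We keep $G$, $U$, $\xi$ and $L$ as in Proposition \ref{prop:point}. Let $J\le G$ be generated by the elements represented by $L$, and let $Y$ be the Schreier graph on $J\backslash G$, with base vertex $o=J$ and path metric $\operatorname{dist}$. Since $J$ fixes $\xi$, there is an equivariant map $Y\to X$ given by $Jg\mapsto\xi g$. We will show that $Y$ has enough context-free pieces to detect every element of $G$.

\subsection{Local rules for $Y$}

Fix a grammar for $L$, with start symbol $\nS$. For each nonterminal $\nA$ choose a word $w_\nA\in\Sigma^*$ derived from it, and put $r=3\max|w_\nA|$. Say that a vertex $y$ \emph{carries} $\nA$ if there are $u,v\in\Sigma^*$ with $\nS\der u\nA v$ and $ou=y$. In this case $yw=ov^{-1}=yw_\nA$ for every word $w$ derived from $\nA$. In particular, the following rules hold.
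\begin{itemize}
\item The vertex $o$ carries $\nS$, and $ow_\nS=o$.
\item If $y$ carries $\nA$ and $\nA\to\nB\nC$ is a production, then $y$ carries $\nB$, the vertex $yw_\nB$ carries $\nC$, and $yw_\nB w_\nC=yw_\nA$.
\item If $y$ carries $\nA$ and $\nA\to s$ is a production, then $ys=yw_\nA$.
\end{itemize}
Each equation here says that a path of length at most $r$ is closed. A \emph{model} is a set with an action of the free group on the generators, a base point, and an assignment of sets of nonterminals to its points, satisfying these rules.

\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item Every model receives an equivariant map from $Y$ sending $o$ to its base point.
\item Let $F$ be a set of unoriented edges of $Y$. If every closed path of length at most $r$ crosses $F$ an even number of times, then so does every closed path.
\end{enumerate}
\end{lemma}

\begin{proof}
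In a model, induction on derivations shows that $yw=yw_\nA$ whenever $y$ carries $\nA$ and $\nA\der w$. So every word of $L$ fixes the base point. Since $L$ contains all words representing $1$, the orbit of the base point is a $G$-set, and $J$ fixes the base point. This proves (1).

For (2), let $Y'$ be the double cover of $Y$ in which one changes sheet on crossing $F$. Let each vertex carry the same nonterminals as its image in $Y$. Then $Y'$ is a model, so by (1) closed paths lift to closed paths.
\end{proof}

\subsection{Narrow cones}

The \emph{level} of a vertex is its distance from $o$. A \emph{cone of level $n$} is a component $D$ of the subgraph spanned by the vertices of level at least $n$. Its \emph{frontier} $\partial D$ consists of its vertices of level $n$, and its \emph{children} are the cones of level $n+1$ inside it. Isomorphisms of cones must preserve edge labels and frontiers. They then preserve the \emph{depth} of a vertex, which is its distance to the frontier, and they take children to children.

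Call a cone \emph{narrow} if it has positive level and its frontier has diameter at most $24r+2$ in $Y$.

\begin{lemma}\label{lem:types}
There are only finitely many isomorphism classes of narrow cones.
\end{lemma}

\begin{proof}
To a narrow cone $D$ associate the labelled subgraph spanned by the vertices within distance $r+1$ of $\partial D$. Record which of them lie in $D$, which lie in $\partial D$, and which nonterminals they carry. There are finitely many possibilities up to isomorphism. Suppose that $\theta$ is an isomorphism between these data for $D$ and for $D'$. We show that $D\cong D'$.

Remove $D$ from $Y$ and attach a copy of $D'$ in its place, using $\theta$. The result $Y'$ is a model, since each rule only concerns a path of length at most $r$. Let $f\colon Y\to Y'$ be given by Lemma \ref{lem:model}(1). Every vertex outside $D$ is joined to $o$ by a geodesic avoiding $D$. So $f$ is the identity outside $D$, and hence agrees with $\theta$ on $\partial D$. Exchanging the roles of $D$ and $D'$ gives a map $f'$ which agrees with $\theta^{-1}$ on $\partial D'$.

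Let $v\in\partial D$. We claim that the path from $v$ labelled $w$ stays in $D$ if and only if the path from $\theta(v)$ labelled $w$ stays in $D'$. Suppose that both paths stay, and consider a further letter $s$. If $vws\notin D$, then $vw\in\partial D$, so $\theta(v)w=f(vw)=\theta(vw)$. By the choice of $\theta$ we get $\theta(v)ws\notin D'$. The converse follows using $f'$, and the claim holds by induction.

Thus $f$ maps $D$ into $D'$, and $f'$ maps $D'$ into $D$. They preserve labels and are mutually inverse on the frontiers, so they are mutually inverse isomorphisms.
\end{proof}

\subsection{Finding narrow cones}

\begin{lemma}\label{lem:thin}
Let $x=x_1x_2x_3$ with each $x_j$ non-empty, and suppose that $ux^Nu^{-1}\in L$ for all $N\ge1$. Then some vertex is within distance $r$ of all three arcs of the closed path at $ou$ labelled $x_1x_2x_3$.
\end{lemma}

\begin{proof}
Suppose not, and take a derivation tree of $ux^Nu^{-1}$. Each \emph{position} in this word, that is, each prefix, determines a vertex of $Y$. Say that two positions are \emph{joined} if they are the two ends of a yield. Their vertices are then at distance at most $r$.

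To each position in the factor $x^N$ give the \emph{index} in $\{0,\dots,3N\}$ which counts the complete arcs read so far. Positions with three consecutive indices lie on the three different arcs. It follows, by induction up the tree, that the index increases by at most $1$ across any yield contained in $x^N$. Indeed, if it increased by $1$ across each of the two children of a node, the position between them would contradict our assumption.

Split $x^N$ into the maximal yields contained in it. Every index then occurs at one of the break points or at an end of $x^N$. By maximality, the lowest common ancestor of two consecutive pieces has a child whose yield leaves $x^N$. So every break point is joined to one of the $2|u|$ positions outside $x^N$.

Since yields are nested or disjoint, the break points joined to a given outside position are consecutive. By our assumption they have at most two different indices. Therefore $3N+1\le4|u|+2$, which is false for large $N$.
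\end{proof}

Call a vertex $y$ \emph{$R$-clean} if its level exceeds $R$ and $y=op$ for a word $p$ with the following property: whenever $x$ labels a closed path at $y$ of length at most $R$, the element $\ov{pxp^{-1}}$ fixes $U$ pointwise.

\begin{lemma}\label{lem:clean}
\leavevmode
\begin{enumerate}
\item For every $R$, each non-trivial $g\in G$ moves an $R$-clean vertex.
\item For every $\rho$ there is an $R$ such that every cone whose frontier comes within distance $\rho$ of an $R$-clean vertex is narrow.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a non-empty open set $W$ disjoint from $Wg$. After shrinking $W$ finitely many times, we may assume that each word of length at most $R$ either fixes $W$ pointwise or moves it off itself. We may also assume that $W$ avoids the images in $X$ of the vertices of level at most $R$. By (T1) there is a word $p$ with $U\ov p\subseteq W$.

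The vertex $y=op$ has image $\xi\ov p\in W$, so it has level greater than $R$ and is moved by $g$. A word of length at most $R$ which fixes $y$ also fixes $\xi\ov p$, and so fixes $W$ pointwise. Thus $y$ is $R$-clean.

(2) Let $y=op$ be $R$-clean, with $R$ large compared with $\rho$. Let $D$ be a cone of level $n$, and let $v\in\partial D$ satisfy $\operatorname{dist}(y,v)\le\rho$. On a geodesic from $o$ to $v$, take the vertices $z$ and $v^-$ at distances $4r+1$ and $8r+2$ from $v$. Let $B$ be the ball of radius $4r$ about $z$, and let $Q$ be the subgraph spanned by the vertices $q$ with $4r<\operatorname{dist}(z,q)\le5r+1$.

We claim that $v$ and $v^-$ lie in different components of $Q$. Otherwise there is a simple path $\eta$ from $v$ to $v^-$ in $Q$. Together with the geodesic segments $[v^-,z]$ and $[z,v]$, it forms a closed path of length bounded in terms of $r$ and $|\Sigma|$. Let $x$ be its label, and let $p'$ label a geodesic from $y$ to $v^-$. For large $R$ the word $p'xp'^{-1}$ has length at most $R$. Cleanness and Proposition \ref{prop:point} then show that $(pp')x^N(pp')^{-1}\in L$ for all $N$.

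By Lemma \ref{lem:thin}, there are vertices on $[v^-,z]$, $[z,v]$ and $\eta$ at pairwise distances at most $2r$. The first of them is within $2r$ of $z$, so $\eta$ meets $B$. This contradiction proves the claim.

Let $P$ be the component of $Q$ containing $v$, and let $F$ be the set of edges between $B$ and $P$. A closed path of length at most $r$ which meets $B$ stays in $B\cup Q$. It can enter or leave $P$ only through $F$, so it crosses $F$ an even number of times. Our geodesic from $o$ to $v$ crosses $F$ exactly once. By Lemma \ref{lem:model}(2), every path from $o$ to $v$ meets $B$.

The vertices of $B$ have levels between $n-8r-1$ and $n-1$, so $B$ is disjoint from $D$. Any $v'\in\partial D$ is joined to $v$ within $D$, and hence a geodesic from $o$ to $v'$ must meet $B$. It follows that $\operatorname{dist}(v',z)\le(8r+1)+4r$. So $D$ is narrow.
\end{proof}

\subsection{Addresses}\label{ssec:addresses}

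The following coding applies in any Schreier graph (compare \cite{MS85,BDPR,Jaspars}). Let $\mathcal R$ be a finite set of cones, and suppose that each child of each member has been identified, by a fixed isomorphism, with a member of $\mathcal R$. Form a finite directed graph $E$ with vertex set $\mathcal R$ and one edge $D\to D'$ for each child of $D$ identified with $D'$.

The vertices of depth $k$ in $D\in\mathcal R$ correspond bijectively to \emph{addresses} $(e_1,\dots,e_k;v)$. Here $e_1\cdots e_k$ is a path in $E$ starting at $D$, and $v$ lies in the frontier of the cone at which this path ends. If $k\ge1$, all the neighbours of the vertex lie in the cone determined by $e_1,\dots,e_{k-1}$. Hence a generator $s$ acts by replacing the final part of the address as follows:
\begin{equation}\label{eq:rule}
(e_k;v)\ \longmapsto\ (\,;v')\quad\text{or}\quad(e_k;v')\quad\text{or}\quad(e_k,e;v'),
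\end{equation}
where the outcome depends only on $e_k$, $v$ and $s$.

We can now prove the main result.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{A finitely generated Thompson-like group is \cocf\ if and only if it embeds into $V$.}

\begin{proof}
Finitely generated subgroups of $V$ are \cocf\ by \cite{LS,HRRT}. Conversely, let $G$ be Thompson-like and \cocf, and let $Y$ be as above.

Call a narrow cone \emph{regular} if each of its descendants is isomorphic to a narrow cone. Let $\kappa$ be the number of classes in Lemma \ref{lem:types}. A narrow cone whose descendants are narrow for $\kappa$ generations is regular. Indeed, the set of classes seen within $j$ generations fails to grow at some step $j\le\kappa$, and it is then closed under taking children.

Let $\mathcal R$ consist of one regular cone from each isomorphism class of such cones. Each child of a member is isomorphic to a member, so we may form the graph $E$.

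For each simple directed cycle $\gamma$ in $E$, let $(\gamma_i)_{i\in\Z}$ be a periodic path running round it. Let $Z_\gamma$ be the set of infinite addresses $((e_i)_{i\le n};v)$ with $n\in\Z$ and $e_i=\gamma_i$ for all sufficiently negative $i$. The generators act on $Z_\gamma$ by \eqref{eq:rule}. A word of length $\ell$ acts on an infinite address just as it acts on its last $\ell+1$ edges and $v$, and these form the address of a vertex of $Y$. So words representing $1$ act trivially, and $G$ acts on $Z_\gamma$. The action is transitive, since any two addresses share an initial segment and cones are connected.

The Schreier graph of $Z_\gamma$ is context-free, because a pushdown automaton can follow the current address. Let $j\le n$ be the last index up to which the address agrees with $(\gamma_i)$. The automaton keeps a counter for $|j|$ at the bottom of its stack, with $e_{j+1},\dots,e_n$ above it. Its state records $v$, the sign of $j$, and $j$ modulo the length of $\gamma$.

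It remains to show that $G$ acts faithfully on the finite union of the sets $Z_\gamma$. Let $g\ne1$ have length $\ell$, and put $k=\kappa+\ell+1$. Choose $R\ge k$ as in Lemma \ref{lem:clean}(2), for $\rho=k+24r+2+\kappa$, and let $y$ be an $R$-clean vertex moved by $g$. Let $D$ be the cone in which $y$ has depth $k$. Then $D$ and its descendants for $\kappa$ generations are narrow, so $D$ is regular.

After identifying $D$ with a member of $\mathcal R$, the vertex $y$ has an address $(e_1,\dots,e_k;v)$. For some $j\le\kappa$, the path $e_1\cdots e_j$ ends with a simple cycle $\gamma$. The element $g$ leaves $e_1,\dots,e_j$ untouched and changes the rest of the address. Replacing $e_1\cdots e_j$ by $\cdots\gamma\gamma\gamma$, we obtain a point of $Z_\gamma$ moved by $g$. Theorem \ref{thm:CFTR} now embeds $G$ into $V$.
\end{proof}

\section{Embedding permutation groups in $V$}\label{sec:perm}

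We use the theorem of Muller and Schupp \cite{MS85} and Ceccherini-Silberstein and Woess \cite{CSW} that a connected Schreier graph of a finitely generated group is context-free if and only if it has finitely many isomorphism classes of cones.

\begin{proof}[Proof of Theorem \ref{thm:perm}]
The group $\widehat G$ is Thompson-like on $X=\Omega\times\CS$, since $V(\Omega)$ satisfies (T1) and contains every $3$-cycle of $\widehat G$. Fix $\omega_0\in\Omega$ and a generating alphabet $\Sigma$ for $G$, and let $\Gamma$ be the Schreier graph based at $\omega_0$.

\emph{Finite generation.} For a finite non-empty set $F\subseteq\Omega$, the group $V(F)$ is isomorphic to $V$. It is thus finitely generated and simple, and so it equals its normal subgroup $\Alt(F\times\CS)$. Take $F=\{\omega_0\}\cup\omega_0\Sigma$. The sets $Fg$ cover $\Omega$, and $Fg$ meets $Fsg$ for each $s\in\Sigma$. By Lemma \ref{lem:alt}(3), the $G$-conjugates of $V(F)$ generate $V(\Omega)$. Hence $\widehat G=\langle G,V(F)\rangle$.

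\emph{(1) implies (2).} Let $\mathcal R$ consist of $\Gamma$ itself and one representative of each class of cones of positive level. Identify every child with one of the latter, and form $E$ as in Subsection \ref{ssec:addresses}. Every vertex of $E$ can be reached from $\Gamma$, and no edge ends at $\Gamma$.

A \emph{complete code} is a finite set of binary words such that each point of $\CS$ has exactly one of them as a prefix. Choose a complete code $\{c(v)\}$ indexed by the disjoint union of the frontiers of the members of $\mathcal R$. For each $D\ne\Gamma$ in $\mathcal R$, choose a complete code $\{c(e)\}$ indexed by the edges ending at $D$. If $\omega\in\Omega$ has address $(e_1,\dots,e_k;v)$, put
\[
c_\omega=c(v)c(e_k)\cdots c(e_1).
\]
No $c_\omega$ is a prefix of another. Every binary word is comparable with some $c_\omega$, since every path in $E$ extends backwards to $\Gamma$. Thus $(\omega,z)\mapsto c_\omega z$ identifies $\Omega\times\CS$ with a dense open subset of $\CS$.

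Under this identification, elements of $V(\Omega)$ extend to elements of $V$. By \eqref{eq:rule}, each $s\in\Sigma$ acts by replacing one of the finitely many prefixes $c(v)c(e)$, or the prefix $c_{\omega_0}$. The same holds for $s^{-1}$, so $s$ also extends to an element of $V$. By density the extensions are unique, and they define an embedding of $\widehat G$ into $V$.

\emph{(2) implies (3).} This follows from \cite{LS,HRRT}, as $\widehat G$ is finitely generated.

\emph{(3) implies (1).} Extend $\Sigma$ to a generating alphabet of $\widehat G$, and apply Proposition \ref{prop:point} with $U=\{\omega_0\}\times\CS$. A word over $\Sigma$ which fixes $\omega_0$ fixes $U$ pointwise, while one which moves $\omega_0$ moves $\xi$. So the words labelling closed paths at $\omega_0$ form the language $L\cap\Sigma^*$, which is context-free.
\end{proof}

\end{document}
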